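\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PolSat}{\textsc{PolSat}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\rk}{\operatorname{rk}}

\title[On solving equations over subdirect products]{On the complexity of
solving equations over subdirect products of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The complexity of solving an equation is still not classified for the finite
groups of Fitting length two. The problem is in $\mathrm{P}$ for every extension
of a $p$-group by an abelian group, but under the Exponential Time Hypothesis it
can be hard for a subdirect product of two such groups. We prove that every
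subdirect product of $k \ge 3$ such groups that projects onto any $k-1$ of its
factors has a quasipolynomial time algorithm. If two of the $k$ primes coincide,
then the problem lies in $\RP$. More generally, we obtain quasipolynomial time
whenever the factors are linked along the edges of a simple graph. The
algorithms rely on no unproved hypothesis. They follow from a lower bound on the
number of solutions, which is proved by combining matrix ranks in several
characteristics with the Erd\H{o}s--Hajnal method. The complexity of equations
over $S_4$ remains open.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $G$ be a finite group. An instance of $\PolSat(G)$ is a word $w$ whose
letters are variables and elements of $G$, and the question is whether the
equation $w = 1$ has a solution in $G$. We denote the length of $w$ by $\ell$ and
the number of its variables by $n$. Goldmann and Russell \cite{GR} showed that
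this problem is in $\mathrm{P}$ if $G$ is nilpotent and $\mathrm{NP}$-complete if
$G$ is not solvable. Under the Exponential Time Hypothesis (ETH), it is not in
$\mathrm{P}$ if $G$ has Fitting length at least three \cite{IKKW24}.

Algorithms for solvable groups usually come from showing that a short equation
cannot have few solutions, that is, from a lower bound for computing conjunction
\cite{BMMTT}. For $S_4$, Aichinger and Gr\"unbacher \cite{AG} identified the
relevant circuits. Assuming the Strong Exponential Size Hypothesis of
\cite{IKK20}, they solve $\PolSat(S_4)$ in randomized time
$\exp(O(\log^2 \ell))$ and in deterministic time $\exp(O(\log^3 \ell))$. This
hypothesis is open. Recent lower bounds for composite moduli, such as \cite{Pa}
and \cite{To}, concern symmetric circuits or functions other than conjunction.

For Fitting length two, it is not even known which groups are tractable. We call
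a group \emph{$p$-by-abelian} if it has a normal $p$-subgroup with abelian
quotient. For these groups, $\PolSat$ is in $\mathrm{P}$ \cite{FH}. If the
quotient is only nilpotent, then $\PolSat$ is in $\RP$ under the Constant Degree
Hypothesis \cite{IKKW22}. Direct products of tractable groups are tractable, but
subdirect products need not be. The dihedral group $D_{15}$ of order $30$ is a
subdirect product of $S_3$ and $D_5$, and $\PolSat(D_{15})$ is not in
$\mathrm{P}$ under ETH \cite{IKK22}. The reason is that one sign vector is tested
both modulo $3$ and modulo $5$, which allows the short representations of
conjunction from \cite{BBR}. This hardness result is extended to further groups
in \cite{IKKW22}.

In this paper, we study a case that lies in between: the factors belong to
different primes, and they are pairwise independent, but not jointly
independent. Two examples are the groups $G_{180} \le S_3 \times S_3 \times D_5$
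and $G_{420} \le S_3 \times D_5 \times D_7$, of orders $180$ and $420$, that
consist of the triples with an even number of reflections. Both contain $D_{15}$.
Neither is a nontrivial direct product, and neither has a normal subgroup of
prime power order with nilpotent quotient. We are not aware of an earlier
algorithm with running time $\exp(\ell^{o(1)})$ for either group. We will see
that $\PolSat(G_{180})$ is in $\RP$ and that $\PolSat(G_{420})$ can be solved in
quasipolynomial time. Our results apply to the following construction.

\begin{de} \label{de:product}
Let $\Gamma = (V,E)$ be a finite graph without loops and without parallel edges,
and orient each edge $e$ from an endpoint $e^-$ to the other endpoint $e^+$. Let
$(Z,+)$ be a finite abelian group. For each $e \in E$, let $p_e$ be a prime, let
$G_e$ be a finite $p_e$-by-abelian group, and let $\pi_e : G_e \to Z$ be a
surjective homomorphism. The \emph{product of the $G_e$ along $\Gamma$} is the
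group
\[
  \Big\{ g \in \prod_{e \in E} G_e \;\Big|\;
  \exists z \in Z^V \ \forall e \in E :\ \pi_e(g_e) = z_{e^-} - z_{e^+} \Big\}.
\]
We say that $\Gamma$ is \emph{peelable} (with respect to the primes $p_e$) if its
vertices can be numbered in such a way that for each vertex, all edges joining it
to earlier vertices carry the same prime.
\end{de}

The exclusion of parallel edges is essential, since two parallel edges produce
$D_{15}$. A triangle produces $G_{180}$ and $G_{420}$, and it is peelable in the
first case.

\begin{thm} \label{thm:main}
Let $G$ be a product along a graph $\Gamma$. Then there is $c > 0$ such that the
following hold for every satisfiable equation over $G$ of length $\ell \ge 2$ in
$n$ variables.
\begin{enumerate}
\item \label{it:quasi} The equation has at least $|G|^n \exp(-c \log^2 \ell)$
  solutions. Consequently, $\PolSat(G)$ can be solved in randomized time
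  $\exp(O(\log^2 \ell))$ with one-sided error, and in deterministic time
  $\exp(O(\log^3 \ell))$.
\item \label{it:poly} If $\Gamma$ is peelable, then the equation has at least
  $|G|^n \ell^{-c}$ solutions. Consequently, $\PolSat(G) \in \RP$.
\end{enumerate}
\end{thm}

Thus the running times that are conjectured for $S_4$ hold unconditionally for
all of these groups. In particular, their equation problems are not
$\mathrm{NP}$-hard unless $\mathrm{NP}$ has quasipolynomial time algorithms. The
products along cycles have a description that does not mention graphs:

\begin{thm} \label{thm:subdirect}
Let $k \ge 3$, and for each $j \le k$, let $G_j$ be a finite $p_j$-by-abelian
group. Let $G$ be a subgroup of $G_1 \times \dots \times G_k$ that projects onto
the product of any $k-1$ factors. Then $\PolSat(G)$ can be solved in
deterministic time $\exp(O(\log^3 \ell))$. If two of the primes $p_j$ are equal,
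then $\PolSat(G) \in \RP$.
\end{thm}

We also apply Theorem~\ref{thm:main} to the simplest groups in which such
dependencies occur. If an elementary abelian $2$-group $B$ acts on an abelian
group $A$ of odd order and $\chi : B \to \{-1,1\}$ is a character, we write
$A_\chi := \{ a \in A \mid bab^{-1} = a^{\chi(b)} \text{ for all } b \in B \}$.

\begin{thm} \label{thm:class}
Let $G = A \rtimes B$, where $A$ is abelian of odd order and $B$ is elementary
abelian of order $4$ or $8$. If $|B| = 8$, assume that $A_\chi$ is trivial for at
least one nontrivial $\chi$.
\begin{enumerate}
\item \label{it:hard} If there is a nontrivial $\chi$ such that two different
  primes divide $|A_\chi|$, then $\PolSat(G) \notin \RP$ under the randomized ETH.
\item \label{it:qp} Otherwise, $\PolSat(G)$ can be solved in deterministic time
  $\exp(O(\log^3 \ell))$.
\item \label{it:rp} If there is no $\chi$ as in \eqref{it:hard}, $|B| = 4$, and
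  at most two primes divide $|A|$, then $\PolSat(G) \in \RP$.
\end{enumerate}
\end{thm}

Items \eqref{it:hard} and \eqref{it:rp} form a dichotomy for the groups
$A \rtimes (C_2 \times C_2)$ in which $|A|$ has at most two prime divisors.
Item~\eqref{it:hard} is not new: it is the argument of \cite{IKK22,IKKW22}, which
we include for completeness.

An equation over a subdirect product is a system with one equation for each
factor, and the indicator functions of these equations have small rank over
fields of \emph{different} characteristics (Proposition~\ref{pro:rank}). Hence
there is no common field in which they could be multiplied. We use each rank
only in its own field, and we let the factors interact through the pattern of
nonzero entries. Proposition~\ref{pro:copy} finds a copy of $\Gamma$ in these
patterns, and Theorem~\ref{thm:count} turns the copy into many solutions.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:count}, and
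Theorems~\ref{thm:subdirect} and~\ref{thm:class} in Section~\ref{sec:appl}.

Several ingredients are borrowed. Lemma~\ref{lem:rows} is a form of the rank
bound of Haemers \cite{Ha}. Proposition~\ref{pro:rank} rephrases, in terms of
rank, the description of equations by short polynomials that underlies
\cite{FH}. The recursion in Proposition~\ref{pro:copy}\eqref{it:c1} is that of
Erd\H{o}s and Hajnal \cite{EH}. The passage from few solutions to algorithms
follows \cite{BMMTT,IKK22,AG}.

The results fall short of a classification, and they do not decide the case of
$S_4$ or prove any of the hypotheses mentioned above. They also give no upper
bound for $D_{15}$, and they do not cover dependencies that cannot be drawn as a
graph, such as the one between all seven nontrivial characters of $C_2^3$.
Finally, we do not know whether $\PolSat(G_{420})$ is in $\RP$. This would follow
from a polynomial bound in Proposition~\ref{pro:copy} for the triangle, a problem
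that is close to a question on coloured triangles asked in \cite{CFR}.

\section{Preliminaries on Matrices of Small Rank}

Let $X$ be a finite set and let $M$ be an $X \times X$-matrix over a field. For
$S \subseteq X$, we write $M[S]$ for the submatrix with rows and columns in $S$.
We will use two standard facts. First, the rank of the entrywise product of two
matrices over the same field is at most the product of their ranks. Second, if
$S_1, S_2 \subseteq X$ are disjoint and $M$ vanishes on $S_1 \times S_2$ or on
$S_2 \times S_1$, then $M[S_1 \cup S_2]$ is block triangular, and so
\begin{equation} \label{eq:block}
  \rk M[S_1 \cup S_2] \ge \rk M[S_1] + \rk M[S_2].
\end{equation}

\begin{lem} \label{lem:rows}
Let $X \neq \emptyset$, and let $M$ be an $X \times X$-matrix of rank at most $s$
whose diagonal entries are nonzero. Then some row of $M$ has at least $|X|/s$
nonzero entries.
\end{lem}
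\begin{proof}
Let $t$ be the largest number of nonzero entries in a row. Choose $x_1 \in X$ and
delete from $X$ all $y$ with $M(x_1,y) \neq 0$. This removes at most $t$
elements, and $x_1$ is among them. Continuing until nothing is left, we obtain
$x_1, \dots, x_r$ with $r \ge |X|/t$ and $M(x_i,x_j) = 0$ for $i < j$. The
submatrix on these elements is triangular with nonzero diagonal. Hence
$s \ge r \ge |X|/t$.
\end{proof}

For a finite group $H$, a field $K$ and a function $f : H \to K$, we define
$\rk_K(f)$ as the rank of the matrix $(f(ab))_{a,b \in H}$. Then
\begin{equation} \label{eq:rules}
  \rk_K(f+g) \le \rk_K(f) + \rk_K(g), \qquad
  \rk_K(fg) \le \rk_K(f) \rk_K(g),
\end{equation}
where $fg$ is the pointwise product. If $f$ takes only the values $0$ and $1$,
then $\rk_K(f)$ depends only on the characteristic of $K$.

\begin{lem} \label{lem:coset}
Let $f : H \to \{0,1\}$ satisfy $\rk_K(f) \le s$, let $L$ be a subgroup of $H$,
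and let $g \in H$ be such that $f(g) = 1$. Then $f$ takes the value $1$ on at
least $|L|/s$ elements of $Lg$.
\end{lem}
\begin{proof}
The matrix $(f(ab^{-1}g))_{a,b \in L}$ has rank at most $s$, and its diagonal
entries are equal to $1$. Each of its rows lists the values of $f$ on $Lg$. Now
we apply Lemma~\ref{lem:rows}.
\end{proof}

\section{The rank of an equation over a $p$-by-abelian group}

In this section, we show that the solution set of an equation over a single
factor has small rank in the characteristic belonging to that factor.

\begin{pro} \label{pro:rank}
Let $H$ be a finite $p$-by-abelian group. Then there is $c \in \N$ with the
following property. Let $w$ be a word over $H$ of length $\ell \ge 2$ in the
variables $x_1, \dots, x_n$, and let $f : H^n \to \{0,1\}$ be the indicator
function of the set of solutions of $w = 1$. Then $\rk_{\F_p}(f) \le \ell^c$.
\end{pro}
\begin{proof}
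Let $d := |H|$, let $K$ be a finite field of characteristic $p$ over which the
polynomial $t^d - 1$ splits, and let $\rho$ be the regular representation of $H$
over $K$. A normal $p$-subgroup acts trivially on every simple $KH$-module. Hence
$H$ acts on such a module by commuting operators whose eigenvalues lie in $K$,
and the module has dimension one. We may therefore assume that all matrices
$\rho(g)$ are upper triangular. Their diagonal entries are then given by
homomorphisms $\lambda_1, \dots, \lambda_d : H \to K^*$.

Let $w = w_1 \cdots w_\ell$. For $a \in H^n$, we write $w_t(a)$ for the value of
the $t$\,th letter under the assignment $a$. The $(i,j)$-entry of $\rho(w(a))$ is
\begin{equation} \label{eq:entry}
  u_{ij}(a) := \sum_{i = i_0 \le i_1 \le \dots \le i_\ell = j}\
  \prod_{t=1}^{\ell} \rho(w_t(a))_{i_{t-1},\, i_t}.
\end{equation}
A nondecreasing sequence is determined by how often each value occurs in it, so
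this sum has at most $(\ell+2)^d$ terms. In each term, at most $d-1$ factors have
$i_{t-1} \neq i_t$. Each of the other factors is a constant or has the form
$\lambda_r(a_q)$. Thus the term can be written as $\Lambda(a) v(a)$, where
$\Lambda : H^n \to K^*$ is a homomorphism and $v$ depends on at most $d-1$
coordinates of $a$. We have $\rk_K(\Lambda) = 1$. The matrix $(v(ab))_{a,b}$ has
at most $d^{d-1}$ different rows, and so $\rk_K(v) \le d^{d-1}$. By
\eqref{eq:rules}, we obtain $\rk_K(u_{ij}) \le R := (d(\ell+2))^d$.

Since $\rho$ is faithful, we have
\[
  f = \prod_{i,j=1}^{d} \big( 1 - (u_{ij} - \delta_{ij})^{|K|-1} \big),
\]
where $\delta_{ij}$ is the Kronecker symbol. Using \eqref{eq:rules} again, we get
$\rk_K(f) \le (1 + (R+1)^{|K|-1})^{d^2}$. For a suitable $c$ that depends only on
$H$, this is at most $\ell^c$ for all $\ell \ge 2$.
\end{proof}

\section{Finding a graph in matrices over different fields}

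Throughout this section, $\Gamma = (V,E)$ and the primes $p_e$ are as in
Definition~\ref{de:product}. We set $h := |V|$ and $m := |E|$, and we assume
$h \ge 1$.

\begin{de} \label{de:system}
An \emph{$s$-system} on a finite set $X$ is a family $(M_e)_{e \in E}$ of
$X \times X$-matrices with entries in $\{0,1\}$ such that each $M_e$ has ones on
its diagonal and rank at most $s$ over $\F_{p_e}$. A \emph{copy of $\Gamma$} in
this system is an injective map $\varphi : V \to X$ with
$M_e(\varphi(e^-), \varphi(e^+)) = 1$ for all $e \in E$.
\end{de}

Every constant map satisfies these equations. The point is to find an injective
one. We first show that the absence of a copy forces one of the matrices to have
a large sparse block.

\begin{lem} \label{lem:sparse}
Let $(M_e)_{e \in E}$ be an $s$-system on $X$ that contains no copy of $\Gamma$.
Let $0 < \varepsilon < 1$, and let $Y \subseteq X$ satisfy $|Y| \ge h$. Then there
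are an edge $e$, a matrix $M \in \{M_e, M_e^{\mathsf{T}}\}$ and disjoint sets
$U, W \subseteq Y$ such that
\begin{enumerate}
\item both $U$ and $W$ have at least $\varepsilon^h |Y| / (2h^2)$ elements, and
\item for each $u \in U$, there are fewer than $\varepsilon |W|$ elements
  $y \in W$ with $M(u,y) = 1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $V = \{1, \dots, h\}$. For an edge $e$ with endpoints $i < j$, we set
$M_{ij} := M_e$ if $e^- = i$, and $M_{ij} := M_e^{\mathsf{T}}$ otherwise. This is
well defined because $\Gamma$ has no parallel edges. We choose disjoint subsets
$C_1, \dots, C_h$ of $Y$ of size $q := \lfloor |Y|/h \rfloor \ge |Y|/(2h)$, and we
try to select $\varphi(1), \dots, \varphi(h)$ in this order. The sets $C_j$ will
shrink, but before step $i$ we will have $|C_j| \ge \varepsilon^{i-1} q > 0$ for
all $j \ge i$.

In step $i$, we look for $u \in C_i$ such that for every neighbour $j > i$ of $i$,
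the set $\{ y \in C_j \mid M_{ij}(u,y) = 1 \}$ has at least $\varepsilon |C_j|$
elements. If there is such a $u$, we set $\varphi(i) := u$, and for each of these
neighbours $j$ we replace $C_j$ by this subset.

If all $h$ steps succeeded, then $\varphi$ would be a copy of $\Gamma$. Hence some
step $i$ fails, which means that every $u \in C_i$ violates the requirement for
some neighbour $j > i$. One of these neighbours $j$ serves for a set
$U \subseteq C_i$ with $|U| \ge |C_i|/h$. Then $U$, $W := C_j$ and $M := M_{ij}$
have the required properties.
\end{proof}

\begin{pro} \label{pro:copy}
Let $s \ge 2$, and let $(M_e)_{e \in E}$ be an $s$-system on $X$. Each of the
following conditions implies that the system contains a copy of $\Gamma$.
\begin{enumerate}
\item \label{it:c1} $|X| \ge (4h^2\, 2^{hd})^d$, where
  $d := \lfloor m \log_2 s \rfloor + 1$.
\item \label{it:c2} $\Gamma$ is peelable and $|X| \ge (2s^m)^h$.
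\end{enumerate}
\end{pro}
\begin{proof}
For item~\eqref{it:c1}, we suppose that there is no copy. Let
$\varepsilon := 2^{-d}$ and $\eta := \varepsilon^h/(4h^2)$, so that
$|X| \ge \eta^{-d}$. For $S \subseteq X$, let $r_e(S)$ be the rank of $M_e[S]$
over $\F_{p_e}$, and let $R(S) := \prod_{e \in E} r_e(S)$. We will show the
following for $j = 0, \dots, d$:
\begin{multline} \label{eq:claim}
  \text{Every } Y \subseteq X \text{ with } |Y| \ge \eta^{-j}
  \text{ has a subset } S \\
  \text{with } |S| = 2^j \text{ and } R(S) \ge 2^j.
\end{multline}
For $j = 0$, we take any one-element subset of $Y$. Now let $1 \le j \le d$ and
$|Y| \ge \eta^{-j}$. Then $|Y| \ge h$, and Lemma~\ref{lem:sparse} yields $e$, $M$,
$U$ and $W$ with $|U|, |W| \ge 2\eta|Y| \ge 2\eta^{-(j-1)}$. By the induction
hypothesis, there is $S_1 \subseteq U$ with $|S_1| = 2^{j-1}$ and
$R(S_1) \ge 2^{j-1}$. Let
\[
  W' := \{ y \in W \mid M(u,y) = 0 \text{ for all } u \in S_1 \}.
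\]
We have removed at most $2^{j-1} \varepsilon |W| \le |W|/2$ elements from $W$, and
thus $|W'| \ge \eta^{-(j-1)}$. The induction hypothesis now gives
$S_2 \subseteq W'$ with $|S_2| = 2^{j-1}$ and $R(S_2) \ge 2^{j-1}$. Let
$S := S_1 \cup S_2$. By \eqref{eq:block}, we have
$r_e(S) \ge r_e(S_1) + r_e(S_2)$. For every other edge $e'$, the rank $r_{e'}(S)$
is at least as large as each of $r_{e'}(S_1)$ and $r_{e'}(S_2)$. Therefore
\[
  R(S) \ge \big( r_e(S_1) + r_e(S_2) \big) \prod_{e' \neq e} r_{e'}(S)
       \ge R(S_1) + R(S_2) \ge 2^j.
\]
This proves \eqref{eq:claim}. For $j = d$ and $Y = X$, we obtain a set $S$ with
$R(S) \ge 2^d > s^m$. This is impossible because each of the $m$ ranks is at
most $s$.

For item~\eqref{it:c2}, we proceed by induction on $h$. The case $h = 1$ is clear.
Let $h \ge 2$, and let $v$ be the last vertex in a numbering that shows that
$\Gamma$ is peelable. Then all edges at $v$ carry the same prime $p$ (if there are
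none, $p$ is arbitrary). We define
\[
  N(x,y) := \prod_{e \,:\, e^- = v} M_e(x,y) \cdot
            \prod_{e \,:\, e^+ = v} M_e(y,x).
\]
All matrices in this product have rank at most $s$ over the same field $\F_p$.
Hence $N$ has rank at most $s^m$ over $\F_p$, and it has ones on its diagonal. By
Lemma~\ref{lem:rows}, there is $x \in X$ such that the set
$Y := \{ y \in X \setminus \{x\} \mid N(x,y) = 1 \}$ satisfies
\[
  |Y| \ge |X|/s^m - 1 \ge 2 (2s^m)^{h-1} - 1 \ge (2s^m)^{h-1}.
\]
The graph $\Gamma - v$ is peelable and has at most $m$ edges. By the induction
hypothesis, the matrices $M_e[Y]$ contain a copy $\varphi$ of $\Gamma - v$. Setting
$\varphi(v) := x$, we obtain a copy of $\Gamma$.
\end{proof}

\section{Counting solutions over a product along a graph} \label{sec:count}

We will now apply Proposition~\ref{pro:copy} to a random sample of elements of
$Z^n$. Since a copy is injective, it selects independent members of the sample.
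This converts the existence of one copy into a lower bound on a probability.

\begin{thm} \label{thm:count}
Let $G$ be the product of the groups $G_e$ along $\Gamma$, and let $c \in \N$ be
such that Proposition~\ref{pro:rank} holds with $c$ for every $G_e$. Let $w = 1$
be a satisfiable equation over $G$ of length $\ell \ge 2$ in $n$ variables, and
let $s := \ell^c$. Let $T \in \N$ be such that every $s$-system on a $T$-element
set contains a copy of $\Gamma$. Then the equation has at least
$|G|^n\, T^{-h} s^{-m}$ solutions.
\end{thm}
\begin{proof}
We regard $G^n$ as a subgroup of $\prod_{e \in E} G_e^n$, and we apply $\pi_e$
coordinatewise to obtain a surjective homomorphism $\pi_e : G_e^n \to Z^n$. Let
$w_e$ be the word over $G_e$ obtained from $w$ by projecting its constants. Then
$a \in G^n$ solves $w = 1$ if and only if $w_e(a_e) = 1$ for all $e \in E$. We fix
a solution $a^*$ and define $f_e : G_e^n \to \{0,1\}$ by
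\[
  f_e(g) = 1 \Longleftrightarrow w_e(g\, a^*_e) = 1.
\]
Then $f_e(1) = 1$. Multiplying by $a_e^*$ only permutes the columns of the matrix
that defines the rank, and so Proposition~\ref{pro:rank} gives
$\rk_{\F_{p_e}}(f_e) \le s$. The number of solutions of $w = 1$ is the number of
$g \in G^n$ with $f_e(g_e) = 1$ for all $e \in E$. Let
\[
  Y_e := \{ \pi_e(g) \mid g \in G_e^n,\ f_e(g) = 1 \} \subseteq Z^n.
\]
We call $z \in (Z^n)^V$ \emph{good} if $z_{e^-} - z_{e^+} \in Y_e$ for all
$e \in E$, and we let $\delta$ be the probability that a uniformly chosen $z$ is
good.

We first show that $\delta \ge T^{-h}$. For each edge $e$, we fix a map
$\sigma_e : Z^n \to G_e^n$ with $\pi_e(\sigma_e(y)) = y$ for all $y \in Z^n$. Let
$y_1, \dots, y_T \in Z^n$ be arbitrary, and for $i, j \in \{1, \dots, T\}$, let
\[
  M_e(i,j) := f_e\big( \sigma_e(y_i)\, \sigma_e(y_j)^{-1} \big).
\]
The diagonal entries of $M_e$ are $f_e(1) = 1$. Moreover, $M_e$ arises from the
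matrix $(f_e(ab))_{a,b}$ by selecting rows and columns, possibly with repetitions.
Thus $(M_e)_{e \in E}$ is an $s$-system on $\{1, \dots, T\}$, and it contains a
copy $\varphi$ of $\Gamma$. Since $M_e(i,j) = 1$ implies $y_i - y_j \in Y_e$, the
tuple $(y_{\varphi(v)})_{v \in V}$ is good.

Now we choose $y_1, \dots, y_T$ independently and uniformly. For each fixed
injective map $\varphi : V \to \{1, \dots, T\}$, the tuple
$(y_{\varphi(v)})_{v \in V}$ is uniformly distributed in $(Z^n)^V$, and hence it
is good with probability $\delta$. There are at most $T^h$ such maps, and we have
just seen that one of them always gives a good tuple. Therefore
$T^h \delta \ge 1$.

Next, we generate an element $g \in G^n$ as follows. We choose $z \in (Z^n)^V$
uniformly. Then, independently for each $e$, we choose $g_e$ uniformly in
$\pi_e^{-1}(z_{e^-} - z_{e^+})$. The map $z \mapsto (z_{e^-} - z_{e^+})_{e \in E}$
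is a homomorphism, so its value is uniformly distributed on its image. By
Definition~\ref{de:product}, $G^n$ is the preimage of this image under the
surjective homomorphism $\prod_e \pi_e$. Hence $g$ is uniformly distributed in
$G^n$.

If $z$ is good, then each set $\pi_e^{-1}(z_{e^-} - z_{e^+})$ is a coset of
$\ker \pi_e$ on which $f_e$ takes the value $1$ at least once. By
Lemma~\ref{lem:coset}, we then have $f_e(g_e) = 1$ with probability at least
$1/s$. Given $z$, these $m$ events are independent. Altogether, $g\,a^*$ is a
solution with probability at least $\delta s^{-m} \ge T^{-h} s^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ is nontrivial. The numbers $h$ and $m$ depend only on
$\Gamma$, and $\log s = O(\log \ell)$. By Proposition~\ref{pro:copy}, we can use
Theorem~\ref{thm:count} with $T = \exp(O(\log^2 \ell))$ in general, and with
$T = \ell^{O(1)}$ if $\Gamma$ is peelable. Hence every satisfiable equation of
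length $\ell$ in $n$ variables has at least $|G|^n/D$ solutions, where
$D = \exp(O(\log^2 \ell))$ in the first case and $D = \ell^{O(1)}$ in the second.
These are the claimed bounds.

The randomized algorithm evaluates $w$ at $\lceil D \rceil$ independent uniform
assignments and accepts if one of them is a solution. It never accepts an
unsatisfiable equation. It rejects a satisfiable one with probability at most
$(1 - 1/D)^D < 1/2$.

For the deterministic algorithm, we consider a solution for which the number $t$
of coordinates different from $1$ is minimal. We replace the other variables in
$w$ by the constant $1$. The result is a satisfiable equation of length $\ell$ in
$t$ variables, and so it has at least $|G|^t/D$ solutions. By the minimality of
$t$, none of them has a coordinate equal to $1$. Thus $|G|^t/D \le (|G|-1)^t$,
which implies $t \le |G| \ln D$. It therefore suffices to test all assignments
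with at most $|G| \ln D$ coordinates different from $1$. Since $n \le \ell$, there
are $\exp(O(\log \ell \cdot \log D)) \le \exp(O(\log^3 \ell))$ of them.
\end{proof}

\section{Applications to subdirect and semidirect products} \label{sec:appl}

The next lemma is a well-known relative of Goursat's lemma.

\begin{lem} \label{lem:goursat}
Let $k \ge 3$, and let $G$ be a subgroup of $G_1 \times \dots \times G_k$ that
projects onto the product of any $k-1$ factors. Then there are an abelian group
$(Z,+)$ and surjective homomorphisms $\pi_j : G_j \to Z$ such that
$G = \{ g \mid \pi_1(g_1) + \dots + \pi_k(g_k) = 0 \}$.
\end{lem}
\begin{proof}
Let $P := G_1 \times \dots \times G_k$, and regard each $G_j$ as a subgroup of
$P$. Let $a, b \in G_j$, and choose two different indices $i, i' \neq j$. By
assumption, there is $g \in G$ with $g_j = a$ and $g_t = 1$ for
$t \notin \{i,j\}$. Similarly, there is $g' \in G$ with $g'_j = b$ and $g'_t = 1$
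for $t \notin \{i',j\}$. Then $[g,g'] = [a,b]$. Hence $G$ contains the commutator
subgroup of $P$, so $G$ is normal in $P$ and $Z := P/G$ is abelian. Let $\pi_j$ be
the restriction of the quotient map to $G_j$. It is surjective because
$P = G\, G_j$. The quotient map sends $g$ to $\sum_j \pi_j(g_j)$, and its kernel
is $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subdirect}]
Let $\Gamma$ be the cycle on $\{1, \dots, k\}$ whose $j$\,th edge leads from $j$
to $j+1$, with vertices read modulo $k$. Since $k \ge 3$, it has no parallel
edges. A tuple in $Z^k$ has the form $(z_j - z_{j+1})_{j}$ if and only if its sum
is $0$. By Lemma~\ref{lem:goursat}, $G$ is therefore the product of the $G_j$
along $\Gamma$. If two primes are equal, we reorder the factors so that
$p_{k-1} = p_k$. Then both edges at the vertex $k$ carry the same prime, and every
other vertex has at most one earlier neighbour. Hence $\Gamma$ is peelable. Now
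both claims follow from Theorem~\ref{thm:main}.
\end{proof}

The randomized ETH states that for some $\gamma > 0$, no randomized algorithm with
bounded error decides $3$-\textsc{Sat} with $N$ variables in time
$O(2^{\gamma N})$. By the sparsification lemma \cite{IPZ}, it also excludes the
running time $2^{o(M)}$, where $M$ is the number of clauses.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
For item~\eqref{it:hard}, we choose $a, b \in A_\chi$ of different prime orders
$p$ and $q$. We extend $\chi$ to $G$ by making it trivial on $A$. Then
$gug^{-1} = u^{\chi(g)}$ for all $g \in G$ and $u \in A_\chi$. Consider a $3$-CNF
with $M \ge 2$ clauses and $N \le 3M$ variables, whose truth values are encoded by
$y \in \{-1,1\}^N$. Let $c_j(y) \in \{0,1\}$ indicate that the $j$\,th clause is
violated, and let $W := c_1 + \dots + c_M$. Let $p^\alpha$ and $q^\beta$ be the
least powers of $p$ and $q$ that exceed $\sqrt{M}$. Then $W = 0$ if and only if
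both $p^\alpha$ and $q^\beta$ divide $W$. By Lucas' theorem,
\[
  P := 1 - \prod_{i=0}^{\alpha-1} \bigg( 1 - \binom{W}{p^i}^{p-1} \bigg)
\]
vanishes modulo $p$ if and only if $p^\alpha$ divides $W$. Here $\binom{W}{t}$ is
the $t$\,th elementary symmetric polynomial in $c_1, \dots, c_M$. Since $p$ is
odd, each $c_j$ is a polynomial of degree at most $3$ in $y$ over $\F_p$. Thus $P$
is a polynomial in $y$ of degree at most $3(p^\alpha - 1) = O(\sqrt{M})$. We can
expand it into multilinear monomials in time $\exp(O(\sqrt{M} \log M))$.

For each monomial $\kappa \prod_{i \in I} y_i$ of $P$, we form the word
$v\, a^{\kappa}\, v^{|G|-1}$, where $v := \prod_{i \in I} x_i$. Setting
$y_i := \chi(x_i)$, we see that the concatenation of these words evaluates to
$a^{P(y)}$. In the same way, we construct a polynomial $Q$ over $\F_q$ and a word
that evaluates to $b^{Q(y)}$. Since $\chi$ is nontrivial, every $y$ occurs. Hence
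the equation $a^{P(y)} b^{Q(y)} = 1$ has a solution if and only if the formula is
satisfiable. If $\PolSat(G) \in \RP$, this decides $3$-\textsc{Sat} in randomized
time $\exp(O(\sqrt{M} \log M))$, which contradicts the randomized ETH.

For items \eqref{it:qp} and \eqref{it:rp}, let $|B| = 2^r$. Since $|A|$ is odd,
$A$ is the direct product of the subgroups $A_\chi$. We write $C$ for the factor
that belongs to the trivial character. We choose a basis $\psi_1, \dots, \psi_r$
of the character group of $B$. For $r = 3$, we choose it such that
$A_{\psi_1 \psi_2 \psi_3}$ is trivial. This is possible because every nontrivial
character is the product of the elements of some basis. Let $\psi_0$ be the
trivial character, and let $\Gamma$ be the complete graph on $\{0, \dots, r\}$
with any orientation. For the edge $e$ between $i$ and $j$, we set
$\chi_e := \psi_i \psi_j$. The characters $\chi_e$ are distinct and nontrivial,
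and they include every nontrivial $\chi$ for which $A_\chi$ is nontrivial.

Let $Z := \{-1,1\}$, written multiplicatively, and let
$G_e := A_{\chi_e} \rtimes Z$, where $-1$ acts by inversion. For one fixed edge
$e_0$, we replace $G_{e_0}$ by $C \times G_{e_0}$. Let $\pi_e : G_e \to Z$ be the
projection. By assumption, $A_{\chi_e}$ is a $p_e$-group for some prime $p_e$, and
so $G_e$ is $p_e$-by-abelian. We map the element $c \cdot \prod_e a_e \cdot b$ of
$G$, where $c \in C$, $a_e \in A_{\chi_e}$ and $b \in B$, to the tuple
$((a_e, \chi_e(b)))_{e \in E}$, with $c$ attached to the component $e_0$. This is
an injective homomorphism. As $b$ runs through $B$, the tuple
$(\psi_0(b), \dots, \psi_r(b))$ runs through all $z \in Z^{r+1}$ with $z_0 = 1$.
Multiplying all entries of $z$ by $-1$ does not change the values
$z_{e^-} z_{e^+}^{-1}$. Hence the image is exactly the product of the $G_e$ along
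$\Gamma$, and item~\eqref{it:qp} follows from
Theorem~\ref{thm:main}\eqref{it:quasi}.

In the situation of item~\eqref{it:rp}, $\Gamma$ is a triangle. The prime $p_e$
can be chosen freely if $A_{\chi_e}$ is trivial, and it divides $|A|$ otherwise.
We may therefore assume that two edges carry the same prime. Numbering their
common vertex last, we see that $\Gamma$ is peelable. Hence
Theorem~\ref{thm:main}\eqref{it:poly} yields $\PolSat(G) \in \RP$.
\end{proof}

\end{document}
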